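\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dGV}{\delta_{\mathrm{GV}}}

\title{The sharp threshold for the distance of random Clifford circuit codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimum distance of the positive-rate stabilizer code encoded by an all-to-all random circuit of two-qubit Clifford gates on $n$ qubits. Random matching circuits are known to approach the quantum Gilbert--Varshamov distance in depth $O(\log n)$, with an undetermined constant. We locate the transition and find the limiting probability inside its window, for every diverging distance below the Gilbert--Varshamov bound. With uniform gates applied one at a time, linear distance appears after $\frac53n\log n+O(n)$ gates, with an explicit Gumbel profile. With layers of random perfect matchings, it appears at depth $(1/\log\frac52+1/\log\frac85)\log n+O(1)$. The results hold for any number of gates per layer and for a class of gate distributions that includes the twirled CNOT. We also find the threshold and limit law for recovery from erasures below capacity. The proofs rest on a bootstrap estimate for the probability that a Pauli operator grows atypically slowly.

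\medskip
\noindent\emph{Keywords:} Random Clifford circuits, Stabilizer codes, Branching processes, Lower deviations

\noindent\emph{MSC 2020:} 81P73, 60J80, 60F10
\end{abstract}

\section{Introduction}

A uniformly random Clifford unitary encodes a quantum code that meets the Gilbert--Varshamov bound, but it is expensive to implement. A basic question is how many randomly placed two-qubit gates are needed to produce an equally good code. Brown and Fawzi \cite{BF13} showed that $O(n\log^2n)$ gates suffice. Anand, Gorokhovsky, Hritz and Sun \cite{AGHS} showed that the correct order for random matching circuits is $n\log n$. In this paper we find the leading constant, the width of the transition, and the limit law of the distance (Theorem~\ref{thm1}). We then solve the same problem for erasure recovery (Theorem~\ref{thm2}). The main estimate is proved in two stages, in Lemmas~\ref{crude} and~\ref{boot}. We begin with the model and the earlier work on it.

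\subsection{Formulation of the problem}

Identify the Pauli operators on $n$ qubits, modulo phases, with the symplectic space $(\mathbb F_2^2)^n$; see \cite{G97}. The \emph{support} of a vector $v$ is the set of qubits $i$ with $v_i\ne0$, and its \emph{weight} $|v|$ is the size of the support. A two-qubit Clifford gate acts as an element of $\mathrm{Sp}_4(\mathbb F_2)$. It is \emph{entangling} unless it is a product of one-qubit gates, possibly followed by a swap.

\begin{definition}[Admissible gate law]
A probability measure $\nu$ on $\mathrm{Sp}_4(\mathbb F_2)$ is \emph{admissible} if
\[
\beta:=\tfrac23\,\nu(\text{entangling gates})>0
\]
and $\nu$ is invariant under conjugation by $\cH\times\cH$, for some subgroup $\cH\le\mathrm{Sp}_2(\mathbb F_2)$ that is transitive on the three nonzero vectors.
\end{definition}

The uniform law is admissible with $\beta=3/5$. A CNOT preceded and followed by uniform one-qubit gates, called the \emph{twirled CNOT}, is admissible with $\beta=2/3$.

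Fix an admissible $\nu$, and let $1\le b\le n/2$. A \emph{layer} chooses $b$ disjoint ordered pairs of qubits uniformly at random and applies independent gates of law $\nu$ to them. Let $\Gamma_1,\Gamma_2,\dots$ be independent layers, and put $U_t=\Gamma_t\cdots\Gamma_1$. The case $b=1$ is the \emph{sequential} circuit, and $b=n/2$ is the \emph{random matching} circuit.

The first $k$ qubits carry the message and the others start in the state $|0\rangle$. Let $\cS$ be the subspace spanned by the Pauli $Z$ operators of the last $n-k$ qubits. Let $\cN$ be spanned by $\cS$ and all vectors supported on the first $k$ qubits, so that $|\cN|=2^{n+k}$. The \emph{logical operators} at time $t$ are the elements of $U_t(\cN\setminus\cS)$, and the \emph{distance} of the code is
\[
D_t=\min\{|U_tv|:v\in\cN\setminus\cS\}.
\]
Throughout, $k/n\to R\in(0,1)$. Put
\[
\Ent(x)=-x\log_2x-(1-x)\log_2(1-x)+x\log_23 .
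\]
The \emph{Gilbert--Varshamov distance} $\dGV=\dGV(R)$ is the root of $\Ent(\delta)=1-R$ in $(0,3/4)$. Since $\Ent(1/5)>1$, we have $\dGV<1/5$. A uniformly random Clifford encoder has distance above $\delta n$ with high probability for each $\delta<\dGV$ \cite{CRSS,G97}. For random circuits the following is known.

\begin{thma}[Sequential circuits; \cite{BF13}]
Let $b=1$, let $\nu$ be uniform, and let $\delta<\dGV$. There is a constant $C$ such that $P(D_t>\delta n)\to1$ for $t=\lceil Cn\log^2n\rceil$.
\end{thma}

\begin{thmb}[Random matching circuits; \cite{AGHS}]
Let $b=n/2$ and $\delta<\dGV$. Let $\nu$ be admissible, and invariant under inversion and under left and right multiplication by $\cH\times\cH$. There is a constant $C=C(R,\delta,\nu)$ such that $P(D_t>\delta n)\to1$ for $t=\lceil C\log n\rceil$. Conversely, for any $b$, if $P(D_t>d)\ge c$ then $bt\ge\frac{n-1}2\log(c(d+1))$.
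\end{thmb}

Our problem is to find the asymptotic behavior of
\[
P(D_t\le d)\qquad\text{for}\qquad d\to\infty,\quad d\le\delta n,\quad\delta<\dGV ,
\]
at every depth $t$.

\subsection{History}

The weight of a single Pauli operator in a random circuit is a Markov chain, studied in \cite{ODP,HL} in connection with entanglement and unitary designs. Brown and Fawzi used this chain for coding and decoupling \cite{BF13,BF15}. Their proofs and those of \cite{AGHS} combine a union bound with a comparison to the stationary law once the weight is near $3n/4$. We use that comparison too. The logistic growth of a typical operator, with fluctuations inherited from early times, is familiar in the physics literature; see for example \cite{ZC}. A sharp constant is known for a different statistic: the sequential circuit with Haar gates anticoncentrates after $\frac56n\log n$ gates, to leading order \cite{DHB}.

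Erasure recovery by shallow random encoders was investigated in \cite{GKHJF}. Structured encoders of linear size for good quantum codes were constructed in \cite{WLZH,Z26}. These are different ensembles, whose gates are not placed independently.

For branching processes, an atypically small population is often produced by an initial period without branching. This governs the left tail of the Galton--Watson martingale limit \cite{D71,BB93}, and it gives the two-term form of flooding times and diameters of random graphs \cite{J99,FR07}. \"Oz \cite{O18} obtained lower deviation rates for branching Brownian motion by first proving a crude exponential bound and then amplifying it over many lineages. Lemmas~\ref{crude} and~\ref{boot} use such a two-stage scheme, for lineages that can collide and merge.

\subsection{Motivation}

Theorem~B places the number of gates needed for linear distance between $\frac12n\log n$ and $Cn\log n$, where $C$ may depend on the gap to the Gilbert--Varshamov bound. It does not decide whether the transition is sharp, whether nearly optimal codes take longer to produce than other good codes, or which gates are best. We show that the transition is sharp, that its leading constant depends on neither $R$ nor $\delta$, and that $\nu$ enters only through $\beta$.

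\smallskip
\noindent\textbf{Outline:} Section~\ref{results} states the results. Section~\ref{prep} contains the estimates on the weight chain. Theorem~\ref{thm1} is proved in Section~\ref{proof1}, and its constants are evaluated for sparse layers in Section~\ref{analysis}. Theorem~\ref{thm2} is proved in Section~\ref{proof2}.

\section{Results}\label{results}

The parameters $b,t,d$ may depend on $n$. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $\nu,R,\delta$ and on parameters fixed in a statement. They never depend on $n,b,t,d$, or on the parameter $M$ introduced later. Estimates are asserted for all sufficiently large $n$. Put
\[
h=\frac{2b}n,\qquad\alpha=h\beta\in(0,\tfrac23],\qquad p=1-\alpha,\qquad m=1+\alpha,\qquad\gamma=\frac{\log(1/p)}{\log m}\in(1,5].
\]
Let $(Z_j)$ be the Galton--Watson process with $Z_0=1$ and offspring generating function $f(x)=px+\alpha x^2$. Write $f_j$ for the $j$th iterate of $f$. Let $W=\lim_jm^{-j}Z_j$, and put $q(y)=P(W\le y)$ and $\varphi(\theta)=Ee^{-\theta W}$. For $0\le x<1$, $y>0$ and $0\le w<3n/4$, define
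\[
\psi(x)=\lim_{j\to\infty}\frac{f_j(x)}{p^j},\qquad
Q(y)=\lim_{j\to\infty}\frac{q(ym^{-j})}{p^j},\qquad
\chi(w)=\frac{3n}4\,\varphi^{-1}\Big(1-\frac{4w}{3n}\Big).
\]
The limits exist by Proposition~\ref{gw}. Finally, let
\[
x_{\cN}=\frac{n+2k}{3n},\qquad x_{\cS}=\frac{n-k}{3n},\qquad\Delta=\psi(x_{\cN})-\psi(x_{\cS}).
\]

\begin{theorem}[Limit law for the distance]\label{thm1}
Let $\nu$ be admissible, $k/n\to R\in(0,1)$ and $\delta<\dGV(R)$. For any sequences $b$, $t$ and $d$ with $d\to\infty$ and $d\le\delta n$,
\[
P(D_t\le d)=1-e^{-\lambda_n}+o(1),\qquad\text{where}\qquad\lambda_n=3np^t\,\Delta\,Q(\chi(d)).
\]
\end{theorem}

\begin{remark}
The proof identifies the operator responsible for a small distance. Each weight-one operator stays of weight one through a layer with probability $p$. The last logical operators of weight one therefore disappear near time $\log n/\log(1/p)$. They then grow by a factor of about $m$ per layer, and the slowest of them determines $D_t$. The theorem makes no assertion about distances above $\dGV n$.
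\end{remark}

\begin{corollary}[Sharp threshold]\label{cor1}
In the setting of Theorem~\ref{thm1}, put
\[
t_*=\frac{\log n}{\log(1/p)}+\frac{\log d}{\log m}.
\]
Then $P(D_t>d)\to1$ if and only if $\alpha(t-t_*)\to\infty$, and $P(D_t>d)\to0$ if and only if $\alpha(t-t_*)\to-\infty$.
\end{corollary}

\begin{proof}
By Proposition~\ref{gw}, $\Delta\asymp1$ and $Q(\chi(d))\asymp d^\gamma$. Hence $\lambda_n\asymp np^td^\gamma=p^{t-t_*}$. Also $\log(1/p)\asymp\alpha$.
\end{proof}

For random matching circuits $\alpha=\beta$, so the window has a bounded number of layers. Every relative distance $\delta\in(0,\dGV)$ is then reached at depth
\[
\Big(\frac1{\log(1/(1-\beta))}+\frac1{\log(1+\beta)}\Big)\log n+O(1).
\]
The coefficient is about $3.219$ for uniform gates and about $2.868$ for the twirled CNOT. Since $\beta\le2/3$, no admissible law has a smaller coefficient than the twirled CNOT.

For sequential circuits the limit law has a closed form. Put
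\[
c_R=\frac{27R}{2(1-R)(2+R)}.
\]

\begin{corollary}[Sequential circuits]\label{cor2}
Let $b=1$.
\begin{itemize}
\item[(i)] If $0<\delta<\dGV$, $x\in\mathbb R$ and $t=\lfloor\frac n{2\beta}(2\log n+x)\rfloor$, then
\[
P(D_t>\delta n)\to\exp\Big(-c_R\,\frac{3\delta}{3-4\delta}\,e^{-x}\Big).
\]
\item[(ii)] If $0<a<1$ and $t=\lfloor\frac{1+a}{2\beta}n\log n\rfloor$, then $D_t/n^a$ converges in law to an exponential variable of rate $c_R$.
\end{itemize}
\end{corollary}

\begin{proof}
Here $\alpha=2\beta/n$ and $p^t\sim e^{-2\beta t/n}$. Proposition~\ref{sparse} gives $\lambda_n\sim c_Rnp^td/(1-4d/(3n))$. Take $d=\lfloor\delta n\rfloor$ for (i), and $d=\lfloor yn^a\rfloor$ with $y>0$ for (ii).
\end{proof}

In the model of Theorem~A the threshold is therefore $\frac53n\log n$, twice the anticoncentration time of \cite{DHB}.

The erasure of a set of qubits is \emph{correctable} if and only if the set contains the support of no logical operator \cite{G97}. Erasing a fraction $x$ of the qubits leaves capacity $1-2x$. Below capacity, only the first term of $t_*$ is needed.

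\begin{theorem}[Limit law for erasure recovery]\label{thm2}
Let $\nu$ be admissible and $k/n\to R\in(0,1)$. Let $\mathcal X$ be a uniformly random set of $x_nn$ qubits, independent of the circuit, where $x_n\to x\in(0,(1-R)/2)$. For any sequences $b$ and $t$,
\[
P(\mathcal X\text{ is not correctable at time }t)=1-\exp\big(-3np^t\Delta\,\psi(x_n)\big)+o(1).
\]
\end{theorem}

For $b=1$ and $t=\lfloor\frac n{2\beta}(\log n+y)\rfloor$, Proposition~\ref{sparse} shows that the probability of a correctable erasure tends to $\exp(-c_R\frac x{1-x}e^{-y})$.

\section{Preparations}\label{prep}

We first collect facts about the branching process and the weight chain. We then prove the bootstrap estimate, and finally study the two phases of the circuit described in the remark above.

For fixed $\alpha$, the first three parts of the next proposition are classical \cite{AN,BB93,D71}. We need uniformity in $\alpha$.

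\begin{proposition}[The branching process]\label{gw}
The following hold uniformly in $\alpha\in(0,2/3]$.
\begin{itemize}
\item[(i)] For $x$ in a compact subset of $[0,1)$, we have $\psi(x)=x(1+O(x))$ and $f_j(x)=p^j\psi(x)(1+O(p^j))$. Also $f_j(x)-f_j(x')\ge p^j(x-x')$ for $x\ge x'\ge0$.
\item[(ii)] $E(W-m^{-j}Z_j)^2\le m^{-j}$. The functions $q$ are uniformly equicontinuous. As $\alpha\to0$, $W$ converges in law to an exponential variable of mean one.
\item[(iii)] $Q(my)=Q(y)/p$, $Q(y)\asymp y^\gamma$, $q\le Q$, and $q=Q(1+O(Q))$.
\item[(iv)] On $[0,2n/5]$ we have $\chi'\asymp1$ and $\chi''=O(1/n)$, with $\chi(0)=0$ and $\chi'(0)=1$. For $w\le n/5$,
\begin{equation}\label{conj}
\chi\Big(w+\alpha w\Big(1-\frac{4w}{3n}\Big)\Big)=m\chi(w).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $p^{-j}f_j(x)=x\prod_{i<j}(1+\alpha f_i(x)/p)$ and $f_i(x)\le x(1-\alpha(1-x))^i$. So $p^{-j}f_j(x)$ increases to $\psi(x)=x(1+O(x))$. The second claim follows from $\psi(f_j(x))=p^j\psi(x)$, and the third from $f'\ge p$.

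(ii) The variance formula for Galton--Watson processes gives $E(W-m^{-j}Z_j)^2=m^{-j}p/m$. This uniform approximation shows that the law of $W$ is continuous in $\alpha$. As $\alpha\to0$, the process $Z_{\lfloor\tau/\alpha\rfloor}$ converges to the rate-one Yule process, whose martingale limit is exponential. The same approximation then gives the convergence of $W$. All these laws are atomless \cite[Chapter I]{AN}, so equicontinuity follows from P\'olya's theorem and compactness of $[0,2/3]$.

(iii) Conditioning on the first generation gives $pq(y)\le q(y/m)\le f(q(y))$. Thus the sequence defining $Q$ increases, and $q(y)\le Q(y)\le\psi(q(y))$ when $q(y)<1$. The definition gives $Q(my)=m^\gamma Q(y)$. Since $EW=1$ and $EW^2\le2$, the Paley--Zygmund and Markov inequalities give $q(1/2)\le7/8$ and $q(2)\ge1/2$. Hence $Q(1/2)\le C$ and $Q(2)\ge1/2$. Monotonicity and scaling give $Q(y)\asymp y^\gamma$. The last claim follows from (i) when $Q\le1/2$ and is trivial otherwise.

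(iv) By (iii), $q(y)\le Cy$, so $\varphi(\theta)\le C/\theta$ and $\varphi^{-1}$ is bounded on $[7/15,1]$. Moreover $0\le\varphi''\le2$, and $e^{-2\theta}\le-\varphi'(\theta)\le1$ by Jensen's inequality for the size-biased law of $W$. This proves the bounds. If $z=1-4w/(3n)$, the map of $w$ in \eqref{conj} sends $z$ to $f(z)$. So \eqref{conj} follows from $\varphi(m\theta)=f(\varphi(\theta))$.
\end{proof}

Let $\mathfrak G$ be the group generated by $\cH^n$ and the permutations of qubits. It preserves weights and is transitive on the vectors of each weight. The law of a layer is invariant under conjugation by $\mathfrak G$. Hence the probabilities in both theorems are unchanged if we redefine
\[
U_t=\Gamma_t\cdots\Gamma_1U_0,
\]
where $U_0$ is an independent uniform element of $\mathfrak G$. We do so from now on.

The number of vectors of weight $w$ is $\mu(w)=\binom nw3^w$. We use the standard bounds
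\begin{equation}\label{ent}
\mu(w)\ge\frac{2^{n\Ent(w/n)}}{n+1},\qquad\sum_{w\le xn}\mu(w)\le2^{n\Ent(x)}\quad(x\le3/4).
\end{equation}
The function $\Ent$ is concave, with maximum $\Ent(3/4)=2$ and with $\Ent(1)=\log_23$.

\begin{proposition}[The weight chain]\label{chain}
For $v\ne0$, the sequence $X_j=|\Gamma_j\cdots\Gamma_1v|$ is a Markov chain on $\{1,\dots,n\}$. Given the pairs of a layer, the gates act independently as follows. A gate with one input in the support raises the weight by one with probability $\beta$. A gate with both inputs in the support lowers it by one with probability $2\beta/3$. Otherwise the weight is unchanged. Inverse layers give the same chain, and the chain is reversible with respect to $\mu$.
\end{proposition}

\begin{proof}
Consider the three nonzero vectors on one input qubit. If two of their images have weight one, these images anticommute and so lie on the same qubit. Taking symplectic complements shows that the gate is then not entangling. If all three images had weight two, they would span the graph of an invertible map of $\mathbb F_2^2$. Such a graph is isotropic, which is impossible.

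An entangling gate therefore sends exactly two of the three vectors on each input to weight two. Being a bijection, it sends four of the nine weight-two vectors to weight one. Conjugation invariance now gives the stated probabilities. The argument applies equally to inverse gates. Counting the pairs $(v,\Gamma_1v)$ of prescribed weights in two ways gives reversibility.
\end{proof}

Write $P_\ell$ and $E_\ell$ for the chain started at $\ell$. Reversibility implies
\begin{equation}\label{rev}
P_\ell(X_j=w)\le\mu(w)/\mu(\ell)\qquad\text{for all }j,\ell,w.
\end{equation}
In the first layer, let $Y_+$ be the number of gates that raise the weight, and let $Y_-$ be the number with both inputs in the support. Then
\begin{equation}\label{Y}
\ell+Y_+-Y_-\le X_1\le2\ell,\qquad Y_-\le\ell/2.
\end{equation}

\begin{proposition}[Short times]\label{layer}\leavevmode
\begin{itemize}
\item[(i)] $E_\ell X_1=\ell+\alpha\ell\big(1-\frac{4(\ell-1)}{3(n-1)}\big)$ and $\Var_\ell X_1\le C\alpha\ell$. For real $\theta$, $E_\ell e^{\theta(X_1-E_\ell X_1)}\le e^{C\theta^2\alpha n}$.
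\item[(ii)] For $\ell\le n/2$ and $a_+,a_-\in(0,1]$,
\begin{equation}\label{mgf}
E_\ell\big[a_+^{Y_+}a_-^{-Y_-}\big]\le(p+\alpha a_+)^\ell\exp\big(18h(a_-^{-1}-a_+^2)\ell^2/n\big).
\end{equation}
\item[(iii)] Fix $\ell$ and $\tau$, and take $\ell$ weight-one vectors on distinct qubits. There is a coupling with $\ell$ independent copies of $Z$ such that, with probability $1-o(1)$, for all $j\le\lceil\tau/\alpha\rceil$ their images after $j$ layers have disjoint supports whose sizes are the respective values of $Z_j$. Moreover, for $i\ge1$,
\[
P_\ell(X_1=\ell)=p^\ell+O(\alpha/n),\quad P_\ell(X_1>\ell)=O(\alpha),\quad P_\ell(X_1=\ell-i)=O(\alpha n^{-i}).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) The mean follows from Proposition~\ref{chain}. The increment $X_1-\ell$ is a sum of $b$ terms in $\{-1,0,1\}$, each nonzero with probability at most $2\ell/n$. Conditioning on one pair and its gate changes the mean of another term by $O(1/n)$. So the covariances are $O(\ell/n^2)$, which gives the variance bound. For the last bound, expose the $2b$ chosen qubits and then the $b$ gates one at a time. Exchanging two qubits affects at most two pairs, so the Doob martingale has bounded increments. Apply Hoeffding's lemma.

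(ii) We may fix the pairs and choose the support uniformly. With $a=1-\beta+\beta a_+\in[a_+,1]$, the expectation equals
\[
\binom n\ell^{-1}[z^\ell]\,(1+2az+z^2/a_-)^b(1+z)^{n-2b}.
\]
Put $\kappa=a_-^{-1}-a_+^2$. Coefficientwise, $1+2az+z^2/a_-\le(1+az)^2(1+\kappa z^2)$. By Maclaurin's inequality, the coefficient of $z^i$ in $(1+az)^{2b}(1+z)^{n-2b}$ is at most $\binom ni(p+\alpha a_+)^i$. Also $\binom n{\ell-2j}/\binom n\ell\le(2\ell/n)^{2j}$. The expectation is thus at most
\[
\sum_{j\ge0}\frac{(b\kappa)^j}{j!}\Big(\frac{2\ell}n\Big)^{2j}(p+\alpha a_+)^{\ell-2j}.
\]
Since $p\ge1/3$ and $b=hn/2$, this gives \eqref{mgf}.

(iii) Suppose the supports are disjoint and have $w$ qubits in total. The indicators that these qubits are used by the next layer are a sample without replacement. Coupling them one at a time with independent Bernoulli$(h)$ variables fails with probability $O(hw^2/n)$. The probability that two of them share a gate is also $O(hw^2/n)$. Outside these events the supports stay disjoint and make one step of the branching process. Summing over $j\le\lceil\tau/\alpha\rceil$, for which $EZ_j^2=O(1)$, gives the coupling. A single step gives the first two transition estimates. The third holds because $P_\ell(Y_-\ge i)=O((b/n^2)^i)$.
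\end{proof}

Since $1+R+\Ent(\delta)<2$, by \eqref{ent} we can fix $\varepsilon\in(0,1/4)$ so that
\begin{equation}\label{gap}
I=\{w:|w/n-3/4|\le\varepsilon\},\quad\mu_I=\min_{w\in I}\mu(w)\qquad\text{satisfy}\qquad\frac{|\cN|\,2^{n\Ent(\delta)}}{\mu_I}\le e^{-cn}.
\end{equation}
For $g:\{1,\dots,n\}\to[0,1]$, define
\[
g_s(\ell)=E_\ell\,g(X_s),\qquad\tilde g_s(\ell)=E_\ell[g(X_s);\,X_0,\dots,X_s\notin I].
\]
The strong Markov property at the first visit to $I$ and \eqref{rev} give
\begin{equation}\label{kill}
0\le g_s(\ell)-\tilde g_s(\ell)\le\mu_I^{-1}\sum_w\mu(w)g(w).
\end{equation}
We next show that few vectors avoid $I$ for long.

\begin{lemma}\label{apriori}
For each $\eta>0$ there is $\tau$ such that, for all $\ell$ and all $s\ge\tau/\alpha$,
\[
\mu(\ell)\,P_\ell(X_0,\dots,X_s\notin I)\le e^{\eta n}.
\]
\end{lemma}

\begin{proof}
It suffices to take $s=\lceil\tau/\alpha\rceil=O(\tau n)$. Choose $\rho\in(0,1/5)$ with $2^{\Ent(\rho)}<e^\eta$. By \eqref{rev} and \eqref{ent}, paths that visit $[1,\rho n]$ contribute at most $(s+1)2^{n\Ent(\rho)}$.

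For the other paths, put $z_j=1-4X_j/(3n)$. Then $-1/3\le z_j\le1-\rho$ and $|z_j|>\varepsilon$. Hence $0<p+\alpha z_j\le1-\alpha\rho$, and $|f(z_j)|\le|z_j|-\alpha\rho\varepsilon$. Let $\xi_j=z_{j+1}-f(z_j)$, and let $\varsigma_j$ be the sign of $z_j$. Summing the inequalities $|z_{j+1}|\le|f(z_j)|+\varsigma_{j+1}\xi_j$ gives
\begin{equation}\label{drift}
\sum_{j<s}\varsigma_{j+1}\xi_j\ge\tau\rho\varepsilon-1.
\end{equation}
By Proposition~\ref{layer}(i), $E[e^{\theta n\xi_j}\mid X_0,\dots,X_j]\le\exp(C\theta^2\alpha n+C|\theta|\alpha)$. Take $|\theta|$ to be a small constant multiple of $\rho\varepsilon$. For a fixed sequence of signs and $\tau\ge2/(\rho\varepsilon)$, Markov's inequality bounds the probability of \eqref{drift} by $e^{-c\tau n}$, where $c$ does not depend on $\tau$.

The number of possible sign sequences is bounded as $n\to\infty$. Indeed, $|z_{j+1}-z_j|\le h$, so the sign is constant if $h\le\varepsilon$, while $s$ is bounded if $h>\varepsilon$. For large $\tau$ these paths therefore have probability at most $4^{-n}\le1/\mu(\ell)$.
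\end{proof}

In the next two lemmas, $x\in(0,1)$ is fixed, $d\ge1$ is arbitrary, and $g$ satisfies
\begin{equation}\label{gcond}
g(w)\le\min\{1,x^{w-d}\}.
\end{equation}
The first stage of the bootstrap is an exponential bound with an unspecified base.

\begin{lemma}\label{crude}
There are constants $C$ and $y<1$ such that $\tilde g_s(\ell)\le Cy^\ell$ for all $\ell$, whenever $m^s\ge Cd$.
\end{lemma}

\begin{proof}
Use \eqref{Y} and \eqref{mgf} with $a_+=a_-=e^{-\theta}$, where $0<\theta\le1$. Since $e^\theta-e^{-2\theta}\le4\theta$, for $\ell\le n/2$ we get
\begin{equation}\label{lap}
E_\ell e^{-\theta(X_1-m\ell)}\le\exp(\alpha\theta^2\ell/2+72h\theta\ell^2/n).
\end{equation}
Put $A=144/\beta$, $\rho=1/(4A)$ and $\Lambda(w)=w+Aw^2/n$. For $\ell\le\rho n$ we have $\Lambda(\ell)\le2\ell$, $\Lambda'(m\ell)\le2$ and $\Lambda(m\ell)\ge m\Lambda(\ell)+144h\ell^2/n$. Bound $\Lambda$ below by its tangent at $m\ell$ and apply \eqref{lap}. For $\theta\le1/2$ and $\ell\le\rho n$ this gives
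\[
E_\ell e^{-\theta\Lambda(X_1)}\le\exp\big(-\theta\Lambda(m\ell)+2\alpha\theta^2\ell+144h\theta\ell^2/n\big)\le e^{-\theta(m-2\alpha\theta)\Lambda(\ell)}.
\]
Let $\theta_0=\min\{1,\log(1/x)\}/(2d)$ and $\theta_{j+1}=\theta_j(m-2\alpha\theta_j)$. Then $\theta_j\le1/2$ and $\theta_{j+1}^{-1}\le(\theta_j^{-1}+2\alpha)/m$. Thus $\theta_j^{-1}\le m^{-j}\theta_0^{-1}+2$. By iteration,
\begin{equation}\label{super}
E_\ell\big[e^{-\theta_0\Lambda(X_j)};\,X_0,\dots,X_j\le\rho n\big]\le e^{-c\ell}\qquad\text{if }m^j\ge d.
\end{equation}

Suppose first that $d\le\rho n/4$. For $w\le\rho n$, condition \eqref{gcond} gives $g(w)\le e^{-2\theta_0(w-d)}\le e^{1-\theta_0\Lambda(w)}$. So paths that stay in $[1,\rho n]$ contribute at most $e^{1-c\ell}$. Once a path exceeds $\rho n$, it ends in $[1,\rho n/2]$ with probability at most $e^{-cn}$, by \eqref{rev} and \eqref{ent}. If it ends above $\rho n/2$, then $g(X_s)\le x^{\rho n/4}$.

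Suppose next that $d>\rho n/4$. By Lemma~\ref{apriori} and \eqref{ent}, there is $L=O(1/\alpha)$ such that a path started above $\rho n$ avoids $I$ for $L$ steps with probability at most $e^{-cn}$. This handles paths that exceed $\rho n$ by time $s-L$. The other paths have $\theta_0\Lambda(X_{s-L})\le4$. By \eqref{super} they have probability at most $e^{4-c\ell}$, provided $m^{s-L}\ge d$. Since $m^L=O(1)$ and $\ell\le n$, the lemma follows in both cases.
\end{proof}

The second stage shows that each of the $\ell$ lineages pays the full price of a delay, apart from a term $\ell/n$ that accounts for mergers.

\begin{lemma}\label{boot}
There is a constant $C$ such that, for all $s\ge0$ and $1\le\ell\le n$,
\[
\tilde g_s(\ell)\le\big[C(p^sd^\gamma+\ell/n)\big]^\ell .
\]
\end{lemma}

\begin{proof}
Take $y$ from Lemma~\ref{crude}. Put $c_0=1-\sqrt y$, $B=144/(\beta c_0)$, $\rho=c_0^2/(48B)$ and $J=\lfloor\rho n\rfloor$. For $0\le a\le y$, define
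\[
\Phi_a(\ell)=\prod_{i=1}^{\min(\ell,2J)}(a+Bi/n).
\]
All factors are less than one.

\underline{Step 1}: We claim that, for $0<a\le y$ and $\ell\le J$,
\begin{equation}\label{step}
E_\ell\Phi_a(X_1)\le\Phi_{\kappa a}(\ell),\qquad\text{where }\kappa=p+\alpha\sqrt a .
\end{equation}
Put $z=B\ell/n\le c_0^2/48$ and $\omega=z/(a+z)$. By \eqref{Y},
\[
\Phi_a(X_1)\le\Phi_a(\ell)\,(a+2z)^{Y_+}(a+z/2)^{-Y_-}.
\]
Since $18h\ell/(n(a+z/2))\le36h\omega/B=\alpha c_0\omega/4$, and $\kappa\ge1/3$, inequality \eqref{mgf} gives
\[
\frac{E_\ell\Phi_a(X_1)}{\Phi_a(\ell)}\le\kappa^\ell\exp\Big(\alpha\ell\big[3(a+2z-\sqrt a)_++c_0\omega/4\big]\Big).
\]
Now $a+2z-\sqrt a\le2z-c_0\sqrt a$. If the latter is positive, then $a<4z^2/c_0^2\le z$. In that case $\omega\ge1/2$ and $6z\le c_0\omega/4$. So the expression in square brackets is always at most $c_0\omega/2$.

For the right side of \eqref{step}, put $\omega_i=(Bi/n)/(a+Bi/n)$, which is at least $i\omega/\ell$ for $i\le\ell$. By the weighted arithmetic--geometric mean inequality and $\kappa\le1-\alpha c_0$,
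\[
\frac{\Phi_{\kappa a}(\ell)}{\Phi_a(\ell)}=\prod_{i=1}^\ell\big(\kappa(1-\omega_i)+\omega_i\big)\ge\kappa^{\ell-\sum_i\omega_i}\ge\kappa^\ell e^{\alpha\ell c_0\omega/2}.
\]
This proves \eqref{step}.

\underline{Step 2}: For $J<\ell\le2J$ we have $\mu(\ell)\Phi_0(\ell)\ge(3B/2)^\ell\ge e^{\rho n}$. The bound $\mu(\ell)\Phi_0(\ell)\ge e^{\rho n}$ persists for $\ell>2J$, because $\mu$ is unimodal and $\mu(n)\ge\mu(2J)$. Lemma~\ref{apriori} therefore gives $\tau$ such that
\begin{equation}\label{large}
\tilde g_s(\ell)\le\Phi_0(\ell)\qquad\text{for }\ell>J,\ s\ge\tau/\alpha.
\end{equation}

Let $s_1$ be the least $s$ with $m^s\ge C_1d$, where $C_1\ge e^\tau$ is at least the constant of Lemma~\ref{crude}. Then $s_1\ge\tau/\alpha$ and $\tilde g_{s_1}\le C_1\Phi_y$. Define $a_0=y$ and $a_{j+1}=a_j(p+\alpha\sqrt{a_j})$. We have $\tilde g_{s+1}(\ell)\le E_\ell\tilde g_s(X_1)$. Using \eqref{step} for $\ell\le J$ and \eqref{large} for $\ell>J$, induction gives
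\[
\tilde g_{s_1+j}\le C_1\Phi_{a_j}\qquad(j\ge0).
\]
Since $a_j\le(1-\alpha c_0)^j$, the sum $\sum_j\alpha\sqrt{a_j}$ is bounded. Hence $a_j\le Cp^j\le Cp^{s_1+j}d^\gamma$. This proves the lemma for $s\ge s_1$ and $\ell\le J$. In all other cases $p^sd^\gamma+\ell/n\ge c$, and the lemma is trivial.
\end{proof}

We now study the first phase of the circuit. Let $M$ be a large constant, and let $r$ be the largest integer with $np^r\ge M$. Thus
\[
M\le np^r<3M.
\]
We always let $n\to\infty$ before $M\to\infty$.

Let $\cA\in\{\cN,\cS\}$, and let $G(w)$ be the fraction of the weight-$w$ vectors that lie in $\cA$. The space $\cA$ is a direct sum of one-qubit spaces $\cA_i$. So $G(w)$ is the average of $\prod_i(|\cA_i|-1)/3$ over all sets of $w$ qubits. The mean of these $n$ factors is $x_\cA$. It follows that $G(w)\le x_\cA^w$ by Maclaurin's inequality, and that $G(w)=x_\cA^w+o(1)$ for fixed $w$. Running the circuit backwards gives
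\[
P(u\in U_j\cA)=G_j(|u|)\qquad(u\ne0).
\]
Let $\Theta_j^\cA$ be the number of weight-one vectors in $U_j\cA$.

\begin{lemma}\label{first}
For $\cA\in\{\cN,\cS\}$, uniformly in $0\le j\le r$:
\begin{itemize}
\item[(i)] for fixed $\ell$, $G_j(\ell)=f_j(x_\cA)^\ell+O(p^{j\ell}/M)$;
\item[(ii)] $P\big(|\Theta_j^\cA-3nf_j(x_\cA)|>M^{-1/4}np^j\big)\le CM^{-1/2}$.
\end{itemize}
Moreover, with probability $1-o(1)$, the weight-one vectors of $U_r\cN$ lie on distinct qubits.
\end{lemma}

\begin{proof}
(i) The function $G$ satisfies \eqref{gcond} with $d=1$. Lemma~\ref{boot}, \eqref{kill} and \eqref{gap} give, for each fixed $w$,
\begin{equation}\label{Gw}
G_j(w)=O(p^{jw})\qquad(j\le r).
\end{equation}
Insert \eqref{Gw} and the transition estimates of Proposition~\ref{layer}(iii) into $G_{j+1}(\ell)=E_\ell G_j(X_1)$. Since $np^j\ge1$, we obtain
\[
\Big|\frac{G_{j+1}(\ell)}{p^{(j+1)\ell}}-\frac{G_j(\ell)}{p^{j\ell}}\Big|\le C\alpha\Big(p^j+\frac1{np^j}\Big).
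\]
Let $i=\lceil(\log M)/\alpha\rceil$, so that $p^i\le1/M$. The sum of the right side over $i\le j<r$ is $O(1/M)$. By Proposition~\ref{gw}(i), $p^{-j}f_j(x_\cA)$ also varies by $O(1/M)$ over $j\ge i$. For $j\le i$, the coupling in Proposition~\ref{layer}(iii) gives $G_j(\ell)=f_j(x_\cA)^\ell+o(1)$. Together these prove (i).

(ii) Write $\Theta=\Theta_j^\cA$. Then $E\Theta=3nG_j(1)$. Since $U_j\cA$ is a subspace, two of its weight-one vectors on distinct qubits add up to one of its weight-two vectors, and the sum determines the pair. There are at most $3\Theta$ ordered pairs on a common qubit, counting equal pairs. Hence
\[
E\Theta^2\le2\mu(2)G_j(2)+3E\Theta\le9n^2G_j(2)+3E\Theta.
\]
By (i), $E(\Theta-3nf_j(x_\cA))^2\le C(np^j)^2/M$. Apply Markov's inequality.

For the last assertion, note that two weight-one vectors on one qubit span the whole space of that qubit. Evolve this space backwards from time $r$. It remains a one-qubit space until it meets an entangling gate, which happens with probability $3\alpha/2$ per layer. At that moment its image contains a weight-two vector that is independent of the earlier part of the circuit. So the space lies in $U_r\cN$ with probability at most
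\[
(1-\tfrac32\alpha)^r+\sum_{j=1}^r\tfrac32\alpha(1-\tfrac32\alpha)^{j-1}G_{r-j}(2)\le C(1+\alpha r)p^{3r/2}=o(1/n).
\]
Here we used \eqref{Gw} and $1-3\alpha/2\le p^{3/2}$. Sum over the $n$ qubits.
\end{proof}

The last lemma describes the second phase.

\begin{lemma}\label{second}
Let $d\to\infty$ with $d\le\delta n$. Fix $\ell$, and let $u_1,\dots,u_\ell$ be weight-one vectors on distinct qubits. Let $T$ be a product of $s$ independent layers. Uniformly in $s\ge0$,
\begin{align}
P\big(|Tu_a|>d\text{ for all }a\big)&=\big(1-q(m^{-s}\chi(d))\big)^\ell+o(1),\label{indep}\\
P\big(|T(u_1+\dots+u_\ell)|\le d<\max_a|Tu_a|\big)&=o(1).\label{mono}
\end{align}
\end{lemma}

\begin{proof}
Fix $\tau$ and put $i=\lceil\tau/\alpha\rceil$. Use the coupling of Proposition~\ref{layer}(iii), and let $W_1,\dots,W_\ell$ be the martingale limits of the independent branching processes. For a nonempty $S\subseteq\{1,\dots,\ell\}$, let $X_j$ be the weight of $\sum_{a\in S}u_a$ after $j$ layers. It suffices to show that the events
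\begin{equation}\label{events}
\{X_s\le d\}\qquad\text{and}\qquad\Big\{\sum_{a\in S}W_a\le m^{-s}\chi(d)\Big\}
\end{equation}
differ by a set whose probability tends to zero, uniformly in $s$, as $n\to\infty$ and then $\tau\to\infty$. By Proposition~\ref{layer}(i), $EX_j\le\ell m^j$. For $s\le i$ both events thus have probability $1-o(1)$, so assume $s>i$.

Let $\sigma$ be the first time that $X_j>n/5$. Note that $X_\sigma\le2n/5$. Put
\[
V_j=m^{-\min(j,\sigma)}\chi(X_{\min(j,\sigma)}).
\]
Suppose $X_j=w\le n/5$. By Proposition~\ref{layer}(i), Proposition~\ref{gw}(iv) and Taylor's formula, $\chi(X_{j+1})-m\chi(w)$ has conditional mean $O(\alpha w/n)$ and conditional variance $O(\alpha w)$. Separating the martingale and drift parts of $V$ gives
\[
E|V_s-V_i|\le C\Big(\sum_{j\ge i}\alpha m^{-j}\Big)^{1/2}+C\sum_{j\ge i}\alpha\min\{n^{-1},m^{-j}\}\le Cm^{-i/2}+o(1).
\]
Also $V_i-m^{-i}X_i\to0$ in probability, because $X_i$ is tight and $\chi(w)=w+O(w^2/n)$. By the coupling and Proposition~\ref{gw}(ii), $V_s-\sum_{a\in S}W_a$ therefore tends to zero in probability in the double limit.

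If $\sigma>s$, then $X_s\le d$ is equivalent to $V_s\le m^{-s}\chi(d)$. If $\sigma\le s$, then $V_s>m^{-s}\chi(d)$. Moreover $P(\sigma\le s,\,X_s\le d)\le e^{-cn}$ by \eqref{rev} and \eqref{ent}, since $\delta<1/5$. Equicontinuity of $q$, which is inherited by convolutions, now proves the claim about \eqref{events}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{proof1}

Passing to subsequences, we may assume that $\lambda_n\to\lambda\in[0,\infty]$. Constants in this section may depend on $\lambda$. For the lower bound we follow the logical operators that have weight one at time $r$. For the upper bound we show that the other operators add nothing in the limit.

When $t\ge r$, put $s=t-r$ and $T=\Gamma_t\cdots\Gamma_{r+1}$. Call a vector $u$ \emph{short} if $|Tu|\le d$. Let $\mathcal E$ be the event that some weight-one vector of $U_r(\cN\setminus\cS)$ is short. Clearly $\mathcal E\subseteq\{D_t\le d\}$.

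\subsection{Proof of the lower bound}

Suppose first that $t<r$. Proposition~\ref{gw}(i) gives $f_t(x_\cN)-f_t(x_\cS)\ge p^tk/n$. By Lemma~\ref{first}(ii), with probability $1-O(M^{-1/2})$,
\begin{equation}\label{early}
\Theta_t^\cN-\Theta_t^\cS\ge Rnp^t>0.
\end{equation}
On this event $D_t=1$.

Now let $t\ge r$. By Lemma~\ref{first} and Proposition~\ref{gw}(i), with probability $1-O(M^{-1/2})$ the weight-one vectors of $U_r(\cN\setminus\cS)$ lie on distinct qubits, and their number is
\begin{equation}\label{count}
\Theta=\Theta_r^\cN-\Theta_r^\cS=3np^r\Delta\,(1+O(M^{-1/4})).
\end{equation}
In particular $1\le\Theta\le CM$. Since $T$ is independent of $U_r$, \eqref{indep} shows that on this event
\[
P(\mathcal E\mid U_r)=1-(1-q_n)^\Theta+o(1),\qquad\text{where }q_n=q(m^{-s}\chi(d)).
\]
The scaling relation for $Q$ gives
\begin{equation}\label{scale}
Q(m^{-s}\chi(d))=p^sQ(\chi(d))=\frac{\lambda_n}{3np^r\Delta}.
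\end{equation}
If $\lambda<\infty$, Proposition~\ref{gw}(iii) yields $q_n=O(1/M)$ and $q_n\Theta=\lambda_n(1+O(M^{-1/4}))$. If $\lambda=\infty$, then $m^{-s}\chi(d)\to\infty$, so $q_n\to1$ by Markov's inequality. In either case,
\begin{equation}\label{PE}
P(\mathcal E)=1-e^{-\lambda}+O(M^{-1/4})+o(1).
\end{equation}
Letting $n\to\infty$ and then $M\to\infty$ gives $\liminf P(D_t\le d)\ge1-e^{-\lambda}$.

\subsection{Proof of the upper bound}\label{upper}

We may assume $\lambda<\infty$. Since $d\to\infty$, we have $np^t\to0$, so $t\ge r$. By \eqref{scale},
\begin{equation}\label{small}
p^s\le p^sd^\gamma\le C/M.
\end{equation}
Let $F(w)=\mathbf 1\{w\le d\}$, and let $G$ be the function associated with $\cN$. A vector of weight $\ell$ is short with probability $F_s(\ell)$. If $D_t\le d$, there is a short vector $u\in U_r(\cN\setminus\cS)$. Fix a large integer $K$.

\underline{Step 1}: \emph{Short vectors of weight above $K$.} By \eqref{kill} and \eqref{gap}, the expected number of $v\in\cN\setminus\{0\}$ with $|U_tv|\le d$ whose weight visits $I$ during $[0,t]$ is at most $e^{-cn}$. For the other vectors, cut the trajectory at time $r$ and run its first part backwards. The expected number of them with $|U_tv|\le d$ and $|U_rv|=\ell$ is
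\[
\mu(\ell)\,\tilde G_r(\ell)\,\tilde F_s(\ell).
\]
Use $\mu(\ell)\le(3en/\ell)^\ell$, and apply Lemma~\ref{boot} to both $G$ and $F$. By \eqref{small}, this expectation is at most
\[
\Big[C\Big(\frac M\ell+1\Big)\Big(\frac1M+\frac\ell n\Big)\Big]^\ell=\Big[C\Big(\frac1\ell+\frac Mn+\frac1M+\frac\ell n\Big)\Big]^\ell .
\]
Here $C$ depends on neither $K$ nor $M$. So there is a constant $\rho>0$ such that, when $K$ and $M$ are large, this is at most $2^{-\ell}$ for $K<\ell\le\rho n$.

For $\ell>\rho n$ we have $\mu(\ell)\ge e^{3\eta n}$ for some $\eta=\eta(\rho)>0$. When $M$ is large, \eqref{small} shows that Lemma~\ref{apriori} applies with this $\eta$ at time $s$, as it does at time $r$. The expectation is then at most $e^{2\eta n}/\mu(\ell)\le e^{-\eta n}$. We conclude that
\begin{equation}\label{one}
P(\text{some }u\in U_r\cN\text{ with }|u|>K\text{ is short})\le2^{-K}+o(1).
\end{equation}

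\underline{Step 2}: \emph{Short vectors that do not split.} Say that $u\in U_r\cN$ \emph{splits} if each of its one-qubit components also lies in $U_r\cN$. Fix $1\le\ell\le K$. Let $A_\ell$ count the weight-$\ell$ vectors of $U_r\cN$, and let $A'_\ell$ count those that split. Put $a=3nf_r(x_\cN)\asymp M$. Lemma~\ref{first}(i) gives
\[
EA_\ell=\mu(\ell)G_r(\ell)\le a^\ell/\ell!+O_K(M^{\ell-1}).
\]
By the rest of Lemma~\ref{first}, with probability $1-O(M^{-1/2})$ there are $a+O(M^{3/4})$ weight-one vectors in $U_r\cN$, all on distinct qubits. Any $\ell$ of them add up to a vector that splits. Hence
\[
EA'_\ell\ge a^\ell/\ell!-O_K(M^{\ell-1/4}).
\]
On the other hand, $F_s(\ell)=O_K(M^{-\ell})$ by Lemma~\ref{boot}, \eqref{kill} and \eqref{small}. Since $T$ and $U_r$ are independent, the probability of a short vector of weight at most $K$ that does not split is at most
\begin{equation}\label{two}
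\sum_{\ell\le K}E(A_\ell-A'_\ell)\,F_s(\ell)=O_K(M^{-1/4}).
\end{equation}

\underline{Step 3}: \emph{Short vectors that split.} The expected number of vectors of weight at most $K$ in $U_r\cN$ is bounded as $n\to\infty$. By \eqref{mono}, with probability $1-o(1)$ all components of every short vector among them are short. If such a vector splits and is not in $U_r\cS$, then at least one of its components lies in $U_r(\cN\setminus\cS)$. In that case $\mathcal E$ occurs.

Combining this with \eqref{one} and \eqref{two},
\[
P(D_t\le d)\le P(\mathcal E)+2^{-K}+O_K(M^{-1/4})+o(1).
\]
Insert \eqref{PE}, and let $n$, $M$ and $K$ tend to infinity in this order. This gives $\limsup P(D_t\le d)\le1-e^{-\lambda}$ and completes the proof.\qed

\section{Analysis of the constants}\label{analysis}

When the layers are sparse, the functions in Theorem~\ref{thm1} become elementary.

\begin{proposition}\label{sparse}
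Suppose that $\alpha\log n\to0$. Then:
\begin{itemize}
\item[(i)] $\psi(x)\to x/(1-x)$ uniformly on compact subsets of $[0,1)$, and $3\Delta\to c_R$;
\item[(ii)] $\chi(d)\sim d/(1-4d/(3n))$ uniformly for $1\le d\le n/5$;
\item[(iii)] $Q(y)\sim y$ uniformly for $1\le y\le n$.
\end{itemize}
\end{proposition}

\noindent\textbf{Proof of (i).} Let $\psi_0(x)=x/(1-x)$. Since $1-f(x)=(1-x)(1+\alpha x)$,
\[
\psi_0(f(x))=\psi_0(x)\,\frac{p+\alpha x}{1+\alpha x}=p\,\psi_0(x)\,(1+O(\alpha^2x)).
\]
Iterate this and use $\sum_j\alpha f_j(x)=O(1)$. We obtain $\psi(x)=\lim_jp^{-j}\psi_0(f_j(x))=\psi_0(x)(1+O(\alpha))$. Consequently
\[
\Delta\to\frac{1+2R}{2-2R}-\frac{1-R}{2+R}=\frac{9R}{2(1-R)(2+R)}.
\]

\noindent\textbf{Proof of (ii).} By Proposition~\ref{gw}(ii), $\varphi(\theta)\to1/(1+\theta)$. Hence $\varphi^{-1}(z)\to(1-z)/z$ uniformly on $[7/15,1]$. This proves the claim when $d/n$ is bounded away from zero. For small $d/n$, use $\chi(d)=d+O(d^2/n)$.

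\medskip
\noindent\textbf{Proof of (iii).} Fix a small $\eta>0$, and choose $j$ so that $y'=ym^{-j}\in(\eta/m,\eta]$. Then $j=O((\log n)/\alpha)$, so $(pm)^j=(1-\alpha^2)^j\to1$. By Proposition~\ref{gw}(ii) and (iii),
\[
\frac{Q(y)}y=(pm)^{-j}\,\frac{Q(y')}{y'}=\frac{1-e^{-\eta}}\eta\,(1+O(\eta))+o(1).
\]
Let $n\to\infty$ and then $\eta\to0$.\qed

\section{Proof of Theorem~\ref{thm2}}\label{proof2}

We follow Section~\ref{proof1}, now calling $u$ \emph{short} if $Tu$ is supported in $\mathcal X$. Accordingly, we take
\[
F(w)=\binom{x_nn}w\Big/\binom nw\le x_n^w .
\]
This function satisfies \eqref{gcond} with $d=1$, and $F(w)=x_n^w+o(1)$ for fixed $w$. Since $2x<1-R$, we can fix $\delta<\dGV$ with $\Ent(\delta)>2x$. Then $\sum_w\mu(w)F(w)\le4^{x_nn}\le2^{n\Ent(\delta)}$, so \eqref{gap} and \eqref{kill} apply as before. Put $\lambda_n=3np^t\Delta\psi(x_n)\asymp np^t$, and assume that $\lambda_n\to\lambda\in[0,\infty]$.

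If $\lambda<\infty$ and $M$ is large, then $t\ge r$ and $p^s\le C/M$. This is \eqref{small} with $d=1$. If moreover $\lambda>0$, then $\alpha s$ is bounded for fixed $M$, and Proposition~\ref{layer}(iii) covers all of $T$. With probability $1-o(1)$, the images of finitely many weight-one vectors on distinct qubits then have disjoint supports, with independent sizes distributed as $Z_s$. Thus \eqref{indep} holds with $f_s(x_n)$ in place of $q(m^{-s}\chi(d))$. The analogue of \eqref{mono} also holds, because a sum of vectors with disjoint supports is supported in $\mathcal X$ only if each summand is.

\subsection{Proof of the lower bound}

There is nothing to prove if $\lambda=0$. If $0<\lambda<\infty$, Proposition~\ref{gw}(i) gives
\[
f_s(x_n)=p^s\psi(x_n)(1+O(1/M))=\frac{\lambda_n}{3np^r\Delta}\,(1+O(1/M)).
\]
Together with \eqref{count}, this yields \eqref{PE}. On $\mathcal E$ the erasure is not correctable.

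If $\lambda=\infty$, then $np^t\to\infty$ and $t<r$. By \eqref{early}, with probability $1-O(M^{-1/2})$ at least $Rnp^t/3$ qubits support a logical operator of weight one. The set $\mathcal X$ contains one of them with probability $1-o(1)$. In both cases the lower bound follows on letting $M\to\infty$.

\subsection{Proof of the upper bound}

There is nothing to prove if $\lambda=\infty$. The three steps of Section~\ref{upper} use the notion of shortness only through \eqref{gcond}, the bound on $\sum_w\mu(w)F(w)$, \eqref{small}, \eqref{mono}, and independence from $U_r$. All of these were verified above for $0<\lambda<\infty$. In that case the steps give the upper bound $1-e^{-\lambda}$.

Finally, let $\lambda=0$. Step~1 does not use \eqref{mono}, so \eqref{one} still holds. Here $p^s\to0$, and Lemma~\ref{boot} and \eqref{kill} give $F_s(\ell)\to0$ for each fixed $\ell$. The probability that $\mathcal X$ is not correctable is therefore at most
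\[
2^{-K}+\sum_{\ell\le K}EA_\ell\,F_s(\ell)+o(1)=2^{-K}+o(1).
\]
Let $K\to\infty$.\qed

\end{document}
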